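\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=28truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
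\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ku}{\mathsf{K}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Bs}{Bs}

\title[Projective bundles with nef anticanonical divisor]{Projective bundles with nef anticanonical divisor over del Pezzo threefolds of degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the vector bundles of arbitrary rank on a del Pezzo threefold of degree five whose projectivizations have nef anticanonical divisor. The ground field is algebraically closed of any characteristic. We give explicit resolutions or monads and show that every case occurs. Up to twists and trivial summands, exactly two families are not globally generated. For these two, the anticanonical divisor is semiample if and only if the characteristic is positive.
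\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A vector bundle $\cE$ is called \emph{Fano} if $-K_{\P(\cE)}$ is ample \cite{SW}, and \emph{weak Fano} if $-K_{\P(\cE)}$ is nef and big \cite{La}. On complex Fano $3$-folds of Picard rank $1$, the rank $2$ Fano bundles were determined in \cite{MOS}. The corresponding problem for weak Fano bundles was completed by Fukuoka, Hara and Ishikawa \cite{FHI1,FHI2,FHI3}. For the del Pezzo $3$-fold of degree $5$, their answer \cite[Theorem~1.1]{FHI2} is a list of eight types with explicit resolutions.

That theorem assumes that the rank is $2$, that $-K_{\P(\cE)}$ is big, and that the characteristic is $0$. This article removes all three assumptions.

\subsection{Known Results}
The main case of the problem is that of nef bundles with anticanonical determinant. In higher rank, the closest results we know concern other varieties, in characteristic $0$. Ohno classified nef bundles with $c_1=3$ on $\P^n$ and with $c_1=2$ on the quadric $3$-fold \cite{Oh1,Oh2}. Anghel, Coand\u{a} and Manolache classified globally generated bundles with $c_1=4$ on $\P^n$ \cite{ACM}, which for $n=3$ is the anticanonical case. On the del Pezzo $3$-fold of degree $5$, monads for rank $2$ instanton bundles are due to Faenzi and Kuznetsov \cite{Fa,Ku}, and curves with weak Fano blow-up were constructed in \cite{ArCM}.

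We borrow two constructions from \cite{SU} and \cite[Section~1]{ACM}. Call a vector bundle $\cF$ \emph{reduced} if $H^0(\cF^\vee)=H^1(\cF^\vee)=0$. For globally generated $\cF$, put
\[P(\cF):=\Ker(H^0(\cF)\otimes\cO\to\cF)^\vee .\]
Then $P$ is a contravariant involution on reduced globally generated bundles, and it preserves $c_1$.

\subsection{Main Results}
Let $\Bbbk$ be an algebraically closed field of any characteristic. Let $X\subset\P^6$ be a del Pezzo $3$-fold of degree $5$ over $\Bbbk$, that is, a smooth $3$-dimensional linear section of $\Gr(2,5)$ (see \cite{IKTT} for positive characteristic). Let $0\to\cR\to\cO^{\oplus5}\to\cQ\to0$ be the tautological sequence on $X$, with $\rk\cR=2$.

A \emph{basic bundle} is $\cF$ or $P(\cF)$, where $\cF$ is a reduced globally generated vector bundle with one of the following descriptions.
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|c|c|c}
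 & \cF & (c_1,c_2,c_3) & \rk\cF & \rk P(\cF)\\ \hline
\text{(i)} & \cO(1) & (1,0,0) & 1 & 6\\
\text{(ii)} & \cR^\vee & (1,2,0) & 2 & 3\\
\text{(iii)} & \cO(2) & (2,0,0) & 1 & 22\\
\text{(iv)} & 0\to\cO(1)\to\cF\to\cI_l(1)\to0,\ l\text{ a line} & (2,6,0) & 2 & 10\\
\text{(v)} & 0\to\cR(1)^{\oplus2}\to\cQ^\vee(1)^{\oplus2}\to\cF\to0 & (2,7,0) & 2 & 8\\
\text{(vi)} & 0\to\cO(-1)\to\cR^{\oplus2}\oplus\cQ^\vee\to\cO^{\oplus8}\to\cF\to0 & (2,8,0) & 2 & 6\\
\text{(vii)} & 0\to\cO(-1)^{\oplus2}\to\cQ(-1)^{\oplus2}\to\cO^{\oplus6}\to\cF\to0 & (2,9,0) & 2 & 4\\
\text{(viii)} & \text{monad }\ \cR(1)^{\oplus5}\to\cQ^\vee(1)^{\oplus5}\to\cO(1)^{\oplus3} & (2,10,0) & 2 & 2\\
\text{(ix)} & \cQ^\vee(1) & (2,8,2) & 3 & 7\\
\text{(x)} & 0\to\cO(-1)\to\cR^{\oplus3}\to\cO^{\oplus8}\to\cF\to0 & (2,9,2) & 3 & 5\\
\text{(xi)} & \text{monad }\ \cR(1)^{\oplus2}\to\cQ^\vee(1)^{\oplus3}\to\cO(1)^{\oplus2} & (2,10,2) & 3 & 3\\
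\text{(xii)} & 0\to\cO(-1)\to\cQ(-1)\oplus\cR\to\cO^{\oplus8}\to\cF\to0 & (2,10,4) & 4 & 4\\
\text{(xiii)} & 0\to\cF\to\cO(1)^{\oplus4}\to\cO(2)\to0 & (2,10,0) & 3 & 3
\end{array}
\]}
In (viii) and (xi), $\cF$ is the cohomology of the monad, and global generation is a condition on it. In the other rows global generation is automatic. The bundles (xiii) are the pull-backs of $\Omega_{\P^3}(2)$ under finite linear projections $X\to\P^3$.

\begin{thm}\label{main}
Let $\cE$ be a vector bundle of any rank on $X$. Then $-K_{\P(\cE)}$ is nef if and only if a twist of $\cE$ by a line bundle is one of the following, where $m\ge0$ and $\cO^{\oplus n}\subset\cF$ is a subbundle.
\begin{enumerate}
\item[(A)] $\cO^{\oplus m}\oplus(\cF/\cO^{\oplus n})$, where $\cF$ is a possibly empty direct sum of basic bundles and $c_1(\cF)\le2$.
\item[(B)] $\cO^{\oplus m}\oplus\cH$, where $\cF$ is as in \textup{(xiii)}, $n\in\{0,1\}$, and $\cH$ is the unique non-split extension
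\[0\to\cF/\cO^{\oplus n}\to\cH\to\cO\to0.\]
\end{enumerate}
Each of \textup{(i)--(xiii)}, and both cases of \textup{(B)}, occur in every characteristic.
\end{thm}

\begin{cor}\label{cor-wF}
A bundle in Theorem~\ref{main} fails to be weak Fano exactly when $\cF$ is as in \textup{(xiii)}, or $c_1(\cF)=2$ and $\rk P(\cF)\le2$. In particular, every weak Fano bundle on $X$ has a globally generated twist with $c_1\le2$.
\end{cor}

\begin{rem}
In rank $2$ we need $c_3(\cF)=0$. Up to twist, the weak Fano bundles that remain are $\cO\oplus\cO(j)$ for $j=0,1,2$, $\cR^\vee$, and (iv)--(vii). This is the list of \cite[Theorem~1.1]{FHI2}, partly in the alternative forms of \cite[Remark~1.2, Proposition~2.3]{FHI2}. Thus that list is valid in every characteristic.
\end{rem}

The bundles (B) have rank at least $3$ and are not weak Fano, so they appear only when the assumptions on rank and bigness are both dropped.

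\begin{cor}\label{cor-sa}
Suppose that $-K_{\P(\cE)}$ is nef. Then it fails to be semiample if and only if $\operatorname{char}\Bbbk=0$ and $\cE$ is a twist of a bundle in \textup{(B)}.
\end{cor}

The smallest example is a rational $5$-fold of Picard rank $2$. It is an analogue of the classical ruled surface over an elliptic curve in \cite[Example~1.7]{DPS}.

\subsection{Strategy for Proofs}
The proof in \cite{FHI2} uses the vanishing theorems of Kawamata--Viehweg and Le Potier, and the global generation theorem of \cite{FHI1}. None of these is available here.

After twisting, $\cE$ is nef on lines and $c_1(\cE)\in\{0,1,2\}$. The family of lines settles $c_1\le1$, as it does for rank $2$ in \cite[Section~3]{FHI2}. For $c_1=2$ the bundle is nef, and we may assume it is reduced. Outside a few explicit cases, Riemann--Roch gives
\[h^1(\cE(-1))=3-\tfrac14(c_3+s_3)\le3,\]
where $s_3$ is the top Segre number. Since $h^0(\cO(1))=7$, every class in $H^1(\cE(-2))$ or $H^1(\cE)^*$ is annihilated by four linear forms. Their Koszul complex then produces a morphism which is incompatible with nefness, except in case (xiii). This is a form of Horrocks' method of killing cohomology (cf.\ \cite{ACM}). The same argument excludes base points when $s_3>0$. When $s_3=0$ we use a connectedness argument instead.

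\subsection{Organization of this article}
Section~\ref{sec-pre} contains preliminaries. Sections~\ref{sec-one} and \ref{sec-two} treat $c_1=1$ and $c_1=2$. Section~\ref{sec-res} gives the resolutions and the examples, and Section~\ref{sec-end} proves the results stated above.

\begin{NaC}
We put $\P(\cE)=\operatorname{Proj}\Sym\cE$, with tautological class $\xi$. The hyperplane class of $X$ is $H$, and $Y$ is a general hyperplane section. Classes of codimension $1,2,3$ are identified with integers, using $H$, a line and a point as units. We write $s_2=c_1^2-c_2$ and $s_3=c_1^3-2c_1c_2+c_3$, with products taken as cycles. A \emph{conic} is any plane curve of degree $2$. We put $\cT:=P(\cO(1))$.
\end{NaC}

\section{Preliminaries}\label{sec-pre}

\subsection{Lines and derived categories}
Let $X\subset\Gr(2,V)$ be cut out by a $3$-dimensional space $A\subset\bigwedge^2V^*$. Recall that $\Pic X=\mathbb{Z}H$, that $K_X=-2H$, and that $X$ is arithmetically Cohen--Macaulay and cut out by quadrics. In particular, $X$ contains no surface of degree less than $5$, and every plane section of $X$ lies in a conic. The exceptional collection and the family of lines below are well known in characteristic $0$ \cite{FN,Or,Ku}. We give arguments valid in all characteristics.

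\begin{lem}\label{lem-coh}
No twist of $\cR$ or $\cQ$ has intermediate cohomology, and $P(\cR^\vee)=\cQ$. The sequence $(\cO,\cQ,\cR^\vee,\cO(1))$ is a strong exceptional collection, and $\dim\Hom(\cQ,\cR^\vee)=3$.
\end{lem}
\begin{proof}
On $\Gr(2,V)$, the bundles $\Sym^i\cR^\vee\otimes\cO(-j)$ and $\cQ(-j)$ are direct images of line bundles on $\Fl(1,2;V)$ and $\Fl(2,4;V)$. These varieties are fibred over $\P^4$ with fibres $\P^3$ and $\Gr(2,4)$, so the bundles are acyclic for $j=1,2,3$. Combine this with Serre duality, the tautological sequence and Kempf vanishing. It follows that $\cR^\vee(-j)$ and $\cQ(-j)$ are acyclic for $1\le j\le5$ and never have intermediate cohomology. It also follows that $\RG(\cR^\vee\otimes\cR^\vee(-j))$ is $V^*\otimes V^*,\Bbbk,0,0,0,0$ for $j=0,\dots,5$. Now apply the Koszul resolution of $\cO_X$ and the tautological sequence.
\end{proof}

\begin{lem}\label{lem-lines}
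The lines on $X$ form a family $\pi\colon\Lambda\to\P^2$, whose evaluation map $\rho\colon\Lambda\to X$ is finite and surjective. On $X\times\P^2$ there is an exact sequence
\begin{equation}\label{eq-lines}
0\to\cR\boxtimes\cO(-3)\to\cQ^\vee\boxtimes\cO(-2)\to\cO\to\cO_\Lambda\to0.
\end{equation}
A non-empty closed subset of $X$ which contains every line that it meets is equal to $X$.
\end{lem}
\begin{proof}
Every $0\ne a\in A$ has rank $4$, since otherwise the plane $\Gr(2,\Ker a)$ would meet $X$ in a singular point. The Pfaffians of $a$ give a generator $v_a$ of $\Ker a$, quadratic in $a$.

The zero scheme of $0\neq v\in V=H^0(\cQ)$ is cut out by the linear forms $a(v,-)$ in the $\P^3$ of subspaces containing $v$. As $X$ contains no plane, it is a line $l_a$ if $[v]=[v_a]$, in which case $[a]$ is unique, and it is a point otherwise. Every line of $\Gr(2,V)$ lies in exactly one such $\P^3$, so the $l_a$ are all the lines of $X$. The kernel of $v_a\colon\cQ^\vee\to\cI_{l_a}$ is locally free, and $a$ embeds $\cR$ in it. Comparing determinants gives \eqref{eq-lines}.

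The lines through a point $x$ lie in the intersection of $X$ with its tangent $\P^3$ at $x$. This is an intersection of quadrics, so it contains no surface. Hence $\rho$ is finite.

Let $Z$ be a subset as in the last statement. If it contains a surface, it meets every line, so $Z=X$. Otherwise $Z$ contains a line but meets only finitely many lines. A general line of $\P^2$ then gives a surface in $X$ disjoint from $Z$, which is impossible.
\end{proof}

By \eqref{eq-lines}, every vector bundle $\cF$ satisfies
\begin{equation}\label{eq-radon}
\RG\bigl(\P^2,(R\pi_*\rho^*\cF)(1)\bigr)\simeq\RG(X,\cF)^{\oplus3}.
\end{equation}

\begin{lem}\label{lem-quot}
Let $\cE$ be a vector bundle which is nef on every line.
\begin{enumerate}
\item A non-zero section of $\cE^\vee$ vanishes nowhere.
\item A torsion-free quotient $\cB$ of $\cE$ has $c_1(\cB)\ge0$. If $c_1(\cB)=0$, then $\cB$ is a trivial bundle.
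\end{enumerate}
\end{lem}
\begin{proof}
(1) The zero set contains every line that it meets.

(2) Restricting $\bigwedge^{\rk\cB}\cE\to\det\cB$ to a general line gives $c_1(\cB)\ge0$. If $c_1(\cB)=0$, this map vanishes nowhere by (1). Then $\cB$ is locally free and trivial on all lines, so $\rho^*\cB$ is a pull-back from $\P^2$. Hence $c_2(\cB)=c_3(\cB)=0$ and $\chi(\cB)=\rk\cB$.

By \eqref{eq-radon}, $\cB^\vee(-1)$ is acyclic. Also $H^0(\cB^\vee(-1)|_Y)=0$, because $Y$ has a pencil of conics degenerating to a pair of lines. Thus $H^2(\cB)^*=H^1(\cB^\vee(-2))=0$, and $h^0(\cB)\ge\rk\cB$. Applying (1) to $\cB^\vee$ shows that $\cB$ is trivial.
\end{proof}

We shall use two consequences repeatedly.
\begin{itemize}
\item[$(\dagger)$] If $\cE$ is reduced and nef on lines, every quotient of $\cE$ of positive rank has $c_1\ge1$.
\item[$(\ddagger)$] If $\cM$ is a saturated subsheaf of a trivial bundle and $H^0(\cM)=0$, every non-zero subsheaf of $\cM$ has $c_1\le-1$.
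\end{itemize}

Let $\Ku\subset\mathrm{D}^{\mathrm b}(X)$ consist of the objects $\cB$ with $\RG(\cB(-1))=\RG(\cB(-2))=0$. By Serre duality it is preserved by $\cB\mapsto\cB^\vee(1)$.

\begin{lem}\label{lem-Ku}
We have $\Ku=\langle\cQ,\cR^\vee\rangle=\langle\cR^\vee,\cQ^\vee(1)\rangle$. For $\cB\in\Ku$,
\[\chi(\cB,\cB)=x^2+3xy+y^2,\quad\text{where } x=3c_1(\cB)-\rk\cB,\quad y=\rk\cB-2c_1(\cB).\]
If $\cB$ is indecomposable, then $\chi(\cB,\cB)\le1$. The only indecomposable sheaves in $\Ku$ with $c_1=1$ and rank $2$ or $3$ are $\cR^\vee$ and $\cQ$.
\end{lem}
\begin{proof}
Let $\cB\in\Ku$ satisfy $\RHom(\cB,\cQ)=\RHom(\cB,\cR^\vee)=0$. By duality also $\RHom(\cB,\cO)=0$. Dualizing \eqref{eq-lines} gives $0\to\cO\to\cQ\to\cR^\vee\to\cO_l\to0$. So $\RHom(\cB,\cO_l)=0$, and the derived restriction of $\cB(-1)$ to each line $l$ is a sum of shifts of $\cO_l$. The cohomology of the derived fibres of $\cB$ therefore has constant dimension along lines, hence on $X$ by semicontinuity and Lemma~\ref{lem-lines}. Thus the cohomology sheaves of $\cB(-1)$ are locally free and trivial on lines. They are trivial by Lemma~\ref{lem-quot}, and $\RG(\cB(-1))=0$ forces $\cB=0$. This proves the first equality, and duality gives the second.

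By Lemma~\ref{lem-coh}, $\Ku$ is the derived category of the $3$-Kronecker quiver, and $[\cB]=x[\cR^\vee]+y[\cQ]$. An indecomposable object is a shift of a representation. By Kac's theorem \cite{Kac}, an indecomposable representation has $\chi(\cB,\cB)\le1$, and in case of equality it is determined by its dimension vector.
\end{proof}

\subsection{Nef bundles}
For a bundle $\cE$ of rank $r$ with $c_1=1$, Riemann--Roch reads
\begin{equation}\label{eq-RR1}
\chi(\cE(-1))=1+\tfrac12(c_3-c_2),\qquad \chi(\cE)=\chi(\cE(-1))+r+5-c_2.
\end{equation}
For $c_1=2$ we have $s_2=20-c_2$, $s_3=40-4c_2+c_3$, and
\begin{equation}\label{eq-RR2}
\chi(\cE)=r+2+\frac{s_3}2,\qquad\chi(\cE(-1))=\frac{c_3+s_3}4-3,\qquad\chi(\cE(-2))=\frac{c_3}2+2-r.
\end{equation}
In every characteristic, exterior powers of nef bundles are nef \cite{Ba}. Also, a nef bundle on a $3$-fold has $c_3\ge0$, $c_1c_2-c_3\ge0$ and $s_3\ge0$, by the Fulton--Lazarsfeld theorem \cite{FL}, \cite[Example~12.1.7]{Fu}. Passing to a finite cover extends these inequalities to nef $\mathbb Q$-twists.

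\begin{lem}\label{lem-red}
Let $\cE$ be nef (resp.\ nef on lines). There are exact sequences of vector bundles
\[0\to\cE_0\to\cE\to\cO^{\oplus m}\to0,\qquad0\to\cO^{\oplus n}\to\widetilde\cE\to\cE_0\to0,\]
where $\widetilde\cE$ is reduced and nef (resp.\ nef on lines). Moreover, $H^1(\cE_0)\simeq H^1(\widetilde\cE)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-quot}, $\cE\to H^0(\cE^\vee)^*\otimes\cO$ is surjective. Its kernel $\cE_0$ has $H^0(\cE_0^\vee)=0$ and is a quotient of $\bigwedge^{m+1}\cE$. Let $\widetilde\cE$ be the universal extension of $\cE_0$ by $H^1(\cE_0^\vee)^*\otimes\cO$.
\end{proof}

\section{Bundles with $c_1=1$}\label{sec-one}

We say that a sheaf is \emph{generated in codimension $1$} if its global sections generate it outside a subset of codimension at least $2$.

\begin{lem}\label{lem-one}
Let $\cN$ be a reduced bundle with $c_1=1$ which is generated in codimension $1$. Then $\cN$ is $\cO(1)$, $\cR^\vee$, $\cQ$ or $\cT$, or there is an exact sequence $0\to\cN^\vee\to\cO^{\oplus5}\to\cI_l(1)\to0$ for a line $l$. In the last case $\cN$ is not nef.
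\end{lem}
\begin{proof}
Let $b=\rk\cN$. The case $b=1$ is clear. If $b=2$, then $\cN(-1)=\cN^\vee$ has cohomology only in degree $2$, so $1-c_2/2\ge0$ by \eqref{eq-RR1}. A non-zero section of $\cN$ vanishes on a non-empty curve, and $c_2$ is even, so $c_2=2$. Then $\cN^\vee$ is acyclic, $\cN\in\Ku$, and $\cN\simeq\cR^\vee$.

If $b\ge3$, then $b+1$ general sections give a Hilbert--Burch sequence
\[0\to\cN^\vee\to\cO^{\oplus b+1}\to\cI_Z(1)\to0,\]
where $Z$ is empty or a Cohen--Macaulay curve. As $\cN$ is reduced, $h^0(\cI_Z(1))=b+1\ge4$. So $Z$ is empty, a line or a conic. If it is empty, $\cN\simeq\cT$. If it is a conic, then $b=3$ and $\cN\in\Ku$. Every non-zero summand of $\cN$ has $c_1\geq1$, so $\cN\simeq\cQ$ by Lemma~\ref{lem-Ku}. If $Z=l$, dualizing gives a surjection $\cN\to\omega_l(1)=\cO_l(-1)$.
\end{proof}

\begin{prop}\label{prop-one}
Let $\cE$ have rank $r\ge2$ and $c_1=1$, and suppose that $r\xi+H$ is nef. Then $\cE$ is nef on lines, and $\widetilde\cE$ is $\cO(1)$, $\cR^\vee$, $\cQ$ or $\cT$.
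\end{prop}
\begin{proof}
The bundle $\cE(1)$ is ample, so $\cE|_l\simeq\cO_l(1)\oplus\cO_l^{\oplus r-1}$ for every line. Thus $R\pi_*\rho^*(\cE(-1))$ is a line bundle. Put $c=c_2(\cE)$. By \eqref{eq-lines} and Riemann--Roch, its degree is
\[2\chi(\cE\otimes\cQ^\vee(-1))-3\chi(\cE\otimes\cR(-1))=-c.\]
By \eqref{eq-radon}, $\cE(-1)$ has cohomology in at most one degree, and $\chi(\cE(-1))=(c-2)(c-3)/6$. Hence \eqref{eq-RR1} gives
\[c_3=\tfrac13c(c-2),\qquad\chi(\cE)=r+\tfrac16(c^2-11c+36)>r.\]

The nef $\mathbb Q$-twist $\cE\langle H/r\rangle$ has $c_1'=2$, $c_2'=c+\frac{15(r-1)}{2r}$ and $c_3'\ge c_3+\frac{r-2}rc$. So $c_1'c_2'\ge c_3'$ gives
\[\tfrac13c(c-2)\le c+15+\tfrac1r(2c-15).\]
For $c\ge11$ the left side is at least $3c$ and the right side is at most $2c+\frac{15}2$. Therefore $c\le10$.

We claim that $h^0(\cE)>r$. This is clear if $H^2(\cE)=0$, so assume otherwise. Since $\cE(1)$ is ample, every non-zero linear form gives an injection $H^1(\cE^\vee(-2))\to H^1(\cE^\vee(-1))$. Hopf's lemma on bilinear maps which are injective in each variable gives $h^2(\cE(-1))\ge h^2(\cE)+6$. Consequently
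\[h^0(\cE)\ge\chi(\cE)-\chi(\cE(-1))+6=r+11-c>r.\]

It follows that $h^0(\widetilde\cE)>\rk\widetilde\cE$. The subsheaf generated by $H^0(\widetilde\cE)$ is then non-trivial, so it has $c_1\ge1$. By $(\dagger)$, $\widetilde\cE$ is generated in codimension $1$. The last case of Lemma~\ref{lem-one} is excluded because $\widetilde\cE$ is nef on lines.
\end{proof}

\section{Bundles with $c_1=2$}\label{sec-two}

A reduced globally generated bundle $\cE$ with $c_1=2$ and rank $r$ is said to have \emph{type $(r,s)$} if, for some $e\geq0$,
\[\RG(\cE)\simeq\Bbbk^{r+s},\qquad\RG(\cE(-1))\simeq\Bbbk^e[-1],\qquad\RG(\cE(-2))=0.\]
In that case \eqref{eq-RR2} gives
\begin{equation}\label{eq-type}
c_2=10+\tfrac12(r-s),\qquad c_3=2r-4,\qquad s_3=2s-4,\qquad e=5-\tfrac12(r+s).
\end{equation}
For a line $l$ we have $\Ext^1(\cI_l,\cO)=\Bbbk$. Let $\cF_l$ be the resulting bundle (iv).

\begin{thm}\label{thm-two}
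A reduced nef bundle $\cE$ with $c_1=2$ is globally generated, and is one of the following:
\begin{enumerate}
\item $\cO(2)$, $P(\cO(2))$, $\cF_l$ or $P(\cF_l)$;
\item $\cO(1)\oplus\cN$ or $\cT\oplus\cN$, with $\cN\in\{\cO(1),\cR^\vee,\cQ,\cT\}$;
\item a bundle as in \textup{(xiii)};
\item a bundle of type $(r,s)$ for some $r,s\ge2$.
\end{enumerate}
We have $h^1(\cE)=1$ in case \textup{(3)}, and $h^1(\cE)=0$ otherwise.
\end{thm}

For the rest of this section, $\cE$ is reduced and nef, with $c_1=2$ and rank $r\ge2$. By $(\dagger)$ and Serre duality, $\cE(-2)$ has cohomology only in degree $1$, and $H^3(\cE(-1))=H^3(\cE)=0$. Let $\cG$ and $\cM$ be the image and the kernel of $H^0(\cE)\otimes\cO\to\cE$.

\subsection{Generation in codimension $1$}
The second part of the next lemma is a variant of \cite[Lemma~4.11]{FHI2}.

\begin{lem}\label{lem-segre}
\begin{enumerate}
\item If $H^0(\cE(-1)|_Y)\ne0$, then $s_2\ge10$. If $H^0(\cE(-1))\ne0$, then $s_3\ge s_2\ge10$.
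\item If $\cA\subset\cE$ is reflexive of rank $2$ with $c_1(\cA)=1$ and $c_2(\cA)=k$, then $s_3\ge s_2-2k$ and $s_2\ge10-k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The class $\xi-H$ is effective on $\P(\cE|_Y)$, resp.\ on $\P(\cE)$. Intersect it with a power of $\xi$.

(2) Remove the finitely many fibres over which $\cA$ is not locally free; they have codimension $3$. The inclusion gives a section of $\cA^\vee(\xi)$. Its zero locus contains no divisor, since otherwise $\cA(1)\subset\cE$, against $(\dagger)$. So $\xi^2-H\xi+c_2(\cA)$ is effective. Intersect it with $\xi^r$ and with $H\xi^{r-1}$.
\end{proof}

\begin{lem}\label{lem-H2}
If $H^2(\cE)\ne0$, then $\cE\simeq P(\cO(2))$.
\end{lem}
\begin{proof}
Take the largest $j\ge2$ with $H^1(\cE^\vee(-j))\ne0$. A non-zero class in this group restricts non-trivially to $Y$. It still does so after multiplication by $h^{j-2}$, for a general linear form $h$, because negative twists of $\cE^\vee$ have no sections on the curve $Y\cap\{h=0\}$. We obtain an extension
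\[0\to\cE^\vee\to\cV\to\cO(2)\to0\]
which does not split on $Y$.

We claim that a non-zero section $u$ of $\cV|_Y$ vanishes nowhere. If its image in $\cO_Y(2)$ is zero, this follows from the nefness of $\cE$. Otherwise let $D$ be the divisor of that image, and let $D_1\le D$ be the divisorial part of the zero scheme of $u$. Since the extension does not split, $D_1\ne D$. On each component $\Gamma$ of $D-D_1$, $u$ induces a non-zero section of $\cE^\vee(-D_1)|_\Gamma$, so $D_1\cdot\Gamma\le0$. Ample effective divisors are numerically connected, so $D_1=0$. Then $u|_\Gamma$ is a non-zero section of $\cE^\vee|_\Gamma$ and has no zeros. The claim follows.

The surface $Y$ contains a twisted cubic of self-intersection $1$, on which $\cE$ is nef of degree $6$. Restricting repeatedly to it gives $h^0(\cE(-1)|_Y)\le4+3+2+1=10$. With Lemma~\ref{lem-segre}, this yields
\[h^2(\cV|_Y)\le h^0(\cE(-1)|_Y)\le s_2.\]
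As $\chi(\cV|_Y)=r+1+s_2$, we get $h^0(\cV|_Y)\ge r+1$. So $\cV|_Y$ is trivial.

Hence $H^1(\cV(i-1))\to H^1(\cV(i))$ is onto for all $i$, and $H^1(\cV(-1))=0$. The trivialization lifts to $X$, where it is an isomorphism because $c_1(\cV)=0$. Since $\cE$ is reduced, $H^0(\cV)\simeq H^0(\cO(2))$.
\end{proof}

\emph{From now on we assume $H^2(\cE)=0$.} Thus
\begin{equation}\label{eq-h0}
h^0(\cE)=r+2+\tfrac12s_3+h^1(\cE).
\end{equation}
In particular $\cG$ is not trivial, and $c_1(\cG)\in\{1,2\}$.

\begin{lem}\label{lem-conn}
If $h^0(\cE)=r+2$ and $\rk\cG=r$, then $\cE$ is globally generated.
\end{lem}
\begin{proof}
By \eqref{eq-h0}, $s_3=0$ and $H^1(\cE)=0$. The sheaf $\cM$ is reflexive of rank $2$, with $H^0(\cM)=0$ and $\cM^\vee\simeq\cM(c_1(\cG))$. Put $U=H^0(\cE)^*$. On the open set $X^\circ$ where $\cG=\cE$, we have
\[0\to\cE^\vee\to U\otimes\cO\to\cM^\vee\to0.\]
Let $U_x\subset U$ be the fibre of $\cE^\vee$ at $x\in X^\circ$. These subspaces span $U$. Let $\varphi\colon\P(\cE)\setminus\Bs|\xi|\to\P^{r+1}$ be the map given by $|\xi|$. Over $X^\circ$, its fibre over $[u]$ is the zero locus of $u$ as a section of $\cM^\vee$.

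\emph{Step 1: $\varphi$ is dominant.} Suppose not. Then every $u\in U_x$ vanishes on a divisor through $x$. If $c_1(\cG)=1$, then $H^0(\cM^\vee(-1))=0$. So $U_x$ annihilates $\cM$, and $\cM=U_x^\perp\otimes\cO$, which is absurd.

Let $c_1(\cG)=2$. Then $\cG^\vee=\cE^\vee$, so $U\subset H^0(\cM^\vee)$. Each $u\in U_x$ is the product of an element of $\Sigma:=H^0(\cM^\vee(-1))$ and a linear form vanishing at $x$. Thus $\Sigma$ generically generates the reflexive sheaf $\cM^\vee(-1)$, which has $c_1=0$. Hence $\cM^\vee=\Sigma\otimes\cO(1)$ and $\dim\Sigma=2$. As $U_x$ is a linear space of tensors of rank at most $1$, there are two possibilities.

If $U_x=\Sigma\otimes h_x$ for all $x$, then $r=2$ and $U=\Sigma\otimes W$ for a pencil $W$. This gives $\cE^\vee\simeq\cO(-1)^{\oplus2}$, contradicting $h^0(\cE)=4$.

Otherwise $U_x=\sigma_x\otimes W_x$ for all $x$, and the map $x\mapsto[\sigma_x]\in\P^1$ is non-constant. Its fibres are surfaces, while $W_x$ has dimension $r\ge2$ and vanishes on no surface. So $W_x$ varies along each fibre, and $U\cap(\sigma_x\otimes H^0(\cO(1)))$ has dimension at least $r+1$. Two values of $[\sigma_x]$ give $r+2\ge2r+2$, which is absurd.

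\emph{Step 2: there are no base points.} Take a general $u\in U$. Let $\cC$ be the cokernel of $u^\perp\otimes\cO\to\cE$, and let $D$ be the degeneracy scheme of this map. We claim that $D$ is connected. If $c_1(\cG)=1$, then $D$ contains an ample divisor and, being determinantal, has no isolated points. If $c_1(\cG)=2$, then $D$ is a curve with a resolution $0\to\cE^\vee\to\cO^{\oplus r+1}\to\cI_D(2)\to0$, and $H^1(\cI_D)\subset H^1(\cE)^*=0$. This proves the claim. It follows that
\[\P(\cC)=\Bs|\xi|\ \sqcup\ \varphi^{-1}([u])\]
is connected.

On the blow-up of the base ideal write $\xi=L+\Delta$, with $L$ the pull-back of a hyperplane and $\Delta$ effective. Both $\xi$ and $L$ are nef, so $\xi L^{r+1}\le\xi^{r+2}=s_3=0$. Thus the closure of $\varphi^{-1}([u])$ is a non-empty union of $\xi$-trivial curves. A section outside $u^\perp$ is non-zero on each of these curves, so it has no zero on them. Hence $\varphi^{-1}([u])$ is closed, and $\Bs|\xi|=\varnothing$.
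\end{proof}

\begin{prop}\label{prop-codim}
The bundle $\cE$ is generated in codimension $1$.
\end{prop}
\begin{proof}
By $(\dagger)$ it suffices to exclude $c_1(\cG)=1$. Suppose this holds, and put $g=\rk\cG$ and $t=h^0(\cE)-g$. Then $t\ge2+s_3/2$ by \eqref{eq-h0}, and $t\ge3$ by Lemma~\ref{lem-conn}. General sections give
\[0\to\cO^{\oplus g-1}\to\cG^{\vee\vee}\to\cI_Z(1)\to0,\]
where $Z$ is empty or a Cohen--Macaulay curve and $h^0(\cI_Z(1))=t+1\ge4$. So $Z$ is empty, a line or a conic.

If $Z$ is empty, then $t=6$ and $\cO(1)\subset\cE$. Lemma~\ref{lem-segre} gives $s_3\ge10$, so $t\ge7$, a contradiction.

Otherwise the extension is non-split, as $\cI_Z$ is not reflexive. The group $\Ext^1(\cI_Z(1),\cO)=H^1(\cO_Z(-1))^*$ is $0$ for a line and $\Bbbk$ for a conic. Hence $Z$ is a conic, $t=3$, and $\cG^{\vee\vee}\simeq\cA\oplus\cO^{\oplus g-2}$ with $c_1(\cA)=1$ and $c_2(\cA)=2$. Lemma~\ref{lem-segre} gives $s_3\ge4$, so $t\ge4$, a contradiction.
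\end{proof}

\subsection{The case where $H^0(\cE(-1))$ or $H^2(\cE(-1))$ is non-zero}

\begin{prop}\label{prop-T}
If $H^2(\cE(-1))\ne0$, then $\cE$ is $P(\cF_l)$ or $\cT\oplus\cN$ with $\cN\in\{\cO(1),\cR^\vee,\cQ,\cT\}$.
\end{prop}
\begin{proof}
Put $U=H^0(\cE)^*$ and $\cF=\Cok(\cE^\vee\to U\otimes\cO)$. By Proposition~\ref{prop-codim}, $\cF$ is torsion-free. It has rank at least $2$, $H^0(\cF)=U$, and $\Hom(\cF,\cO)=\Ext^1(\cF,\cO)=0$. Since $H^0(\cF(-1))=H^1(\cE^\vee(-1))\ne0$, it contains $\cO(1)$.

Put $\cF_1=\cF/\cO(1)$. Then $\Hom(\cF_1,\cO)=\Ext^1(\cF_1,\cO)=0$. By Lemma~\ref{lem-quot}, $\cF_1$ modulo torsion has $c_1\ge1$. So $\cO(1)$ is saturated, and $\cF_1$ is torsion-free.

The induced map $\cT^\vee\to\cE^\vee$ is injective on fibres, because $\cT^\vee\to U\otimes\cO$ is. Write its cokernel as $\cN^\vee$. As $\cT^\vee$ is acyclic, $\cN$ is a reduced bundle with $c_1=1$, and we have
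\[0\to\cN^\vee\to H^0(\cN)^*\otimes\cO\to\cF_1\to0.\]
Thus $\cN$ is generated in codimension $1$. By Lemma~\ref{lem-one}, $\cF_1$ is $\cT$, $\cQ$, $\cR^\vee$, $\cO(1)$ or $\cI_l(1)$. If $\cF\simeq\cO(1)\oplus\cF_1$, then $\cE\simeq\cT\oplus\cN$, and $\cN$ is nef, as required. Otherwise $\Ext^1(\cF_1,\cO(1))\ne0$, which forces $\cF_1=\cI_l(1)$ and $\cF=\cF_l$.
\end{proof}

\begin{prop}\label{prop-O1}
If $H^2(\cE(-1))=0$ and $H^0(\cE(-1))\ne0$, then $\cE$ is $\cF_l$ or $\cO(1)\oplus\cN$ with $\cN\in\{\cO(1),\cR^\vee,\cQ\}$.
\end{prop}
\begin{proof}
By $(\dagger)$, $\cB:=\cE/\cO(1)$ is torsion-free and indecomposable. By Lemma~\ref{lem-segre}, $s_3\ge20-c_2$. If $r=2$, this says $c_2\le6$. Then $\cB=\cI_Z(1)$ with $Z$ empty or a line, and we are done.

Let $r\ge3$. From $H^0(\cE^\vee)=H^1(\cE^\vee(-1))=0$ we get $H^0(\cE^\vee|_Y)=0$. We claim that $H^0(\cB(-1)|_Y)=0$. Otherwise $\cE|_Y$ has a rank $2$ subsheaf with determinant $\cO_Y(2)$. It then has a torsion-free quotient $\cB'$ of rank $r-2$ with $-c_1(\cB')$ effective. By nefness, $\det\cB'$ is trivial and $\bigwedge^{r-2}\cE|_Y\to\det\cB'$ has no zeros. So $\cB'$ is a nef bundle with $c_1=0$, and $c_2(\cB')\le0$. Hence $\chi(\cB'^\vee)>0$, while $h^2(\cB'^\vee)=h^0(\cB'(-1))=0$. This contradicts $H^0(\cE^\vee|_Y)=0$.

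By the claim, $h^0(\cE(-1))=h^0(\cE(-1)|_Y)=1$. Thus $r+5-c_2=\chi(\cE(-1)|_Y)\le1$, so $c_2\ge r+4\ge7$. On the other hand,
\[1-h^1(\cE(-1))=\chi(\cE(-1))=\tfrac12s_3+c_2-13\ge\tfrac12c_2-3>0.\]
So $h^1(\cE(-1))=0$, $c_2\le8$ and $r\le4$. Now $\cB(-1)$ is acyclic, and $H^1(\cB(-2))\simeq H^0(\cB(-1)|_Y)=0$. Hence $\cB\in\Ku$. By Lemma~\ref{lem-Ku}, $\cB$ is $\cR^\vee$ or $\cQ$, and the extension splits by Lemma~\ref{lem-coh}.
\end{proof}

\subsection{The remaining case}
\emph{Assume now that $H^0(\cE(-1))=H^2(\cE(-1))=0$.} By \eqref{eq-RR2} and nefness,
\begin{equation}\label{eq-key}
e:=h^1(\cE(-1))=3-\tfrac14(c_3+s_3)\le3,\qquad h^1(\cE(-2))=r-2-\tfrac12c_3.
\end{equation}
Let $W\subset H^0(\cO(1))$ be a subspace of dimension $w\ge4$. Its base scheme $Z$ lies in a conic, and in a line if $w\ge5$. Define $\cK_W$ by
\[0\to\cK_W\to W\otimes\cO(1)\to\cI_Z(2)\to0.\]
It is reflexive of rank $w-1$, with $c_1=w-2$. By $(\ddagger)$,
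\begin{equation}\label{eq-sub}
c_1(\cA)\le\rk\cA-1\quad\text{for every }0\ne\cA\subset\cK_W.
\end{equation}
Since $\Ext^1(\cI_Z(2),\cO(j))=H^1(\cO_Z(-j))^*$, we also have
\begin{equation}\label{eq-hom}
\Hom(\cK_W,\cO)=0,\qquad\text{and}\qquad\Hom(\cK_W,\cO(1))=W^*\ \text{ if }w\ge5.
\end{equation}
Finally, $H^1(\cK_W(-2))=H^0(\cI_Z)$ is non-zero exactly when $Z=\varnothing$.

\begin{prop}\label{prop-Omega}
If $H^1(\cE(-2))\ne0$, then $\cE$ is as in \textup{(xiii)}.
\end{prop}
\begin{proof}
By \eqref{eq-key}, $r\ge3$, and a non-zero class in $\Ext^1(\cO(2),\cE)$ is annihilated by some $W$ of dimension $4$. The class stays non-zero in $\Ext^1(\cI_Z(2),\cE)$, so it comes from a non-zero map $\cK_W\to\cE$. The image cannot have rank $1$, by \eqref{eq-hom} and $H^0(\cE(-1))=0$. By \eqref{eq-sub} the kernel then has $c_1\le0$, so the image has $c_1\ge2$. By $(\dagger)$, $r=3$ and the map is an isomorphism in codimension $1$, hence everywhere. Finally $H^1(\cE(-2))\ne0$ gives $Z=\varnothing$.
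\end{proof}

\begin{prop}\label{prop-gg}
If $H^1(\cE(-2))=0$, then $H^1(\cE)=0$ and $\cE$ is globally generated.
\end{prop}
\begin{proof}
Put $s=2+s_3/2$. By \eqref{eq-key}, $e=5-(r+s)/2$. Suppose that the conclusion fails.

\emph{Step 1: a cohomology class.} If $H^1(\cE)\ne0$, put $\cE'=\cE$. Otherwise $\cE$ is not globally generated, and $s\ge3$ by Lemma~\ref{lem-conn}. In that case choose $\cG\subset\cE'\subset\cE$ with $\cE/\cE'\simeq\Bbbk(x)$ for a point $x$. In both cases
\[H^1(\cE')\ne0,\qquad h^1(\cE'(-1))\le\tfrac12(9-r),\qquad\rk\cM\ge3.\]
Fix $0\ne\theta\in\Ext^2(\cE',\cO(-2))=H^1(\cE')^*$. The linear forms annihilating $\theta$ form a space of dimension at least $4$, and of dimension at least $5$ if $r\ge4$.

\emph{Step 2: a morphism.} Let $W$ annihilate $\theta$, with $\dim W\ge4$. Consider the Koszul complex
\[0\to\cO(-2)\to W^*\otimes\cO(-1)\xrightarrow{\partial}{\textstyle\bigwedge^2}W^*\otimes\cO\to{\textstyle\bigwedge^3}W^*\otimes\cO(1)\to\cdots.\]
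It is exact at the first two terms. Its cohomology at the third term is $\mathcal{E}xt^2(\cO_Z,\cO(-2))=\omega_C$, where $C$ is the purely $1$-dimensional part of $Z$. Thus $C$ is empty, a line or a conic. Put $\cC_W=\operatorname{Im}\partial$ and $\cL_W=\Cok\partial$.

The groups $\Hom(\cE',\cO)$, $\Ext^1(\cE',\cO)$ and $\Ext^1(\cE',\cO(-1))$ agree with those of $\cE$, so they vanish. Therefore
\[\Hom(\cE',\cL_W)\simeq\Ext^1(\cE',\cC_W)\simeq\{\theta'\in\Ext^2(\cE',\cO(-2))\mid W\theta'=0\}.\]
So $\theta$ gives a non-zero map $\psi_W\colon\cE'\to\cL_W$, compatible with passing to subspaces of $W$. We claim that the composite
\[\overline\psi_W\colon\cE'\to\cL_W\to{\textstyle\bigwedge^3}W^*\otimes\cO(1)\]
is non-zero.

It suffices to show $\Hom(\cE',\omega_C)=0$. If $\cE'=\cE$ near $C$, this group is dual to $H^1(\cE|_C)$, which vanishes by nefness. Otherwise $x\in C$. Since $\omega_C$ is pure, the group embeds in
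\[\Hom(\cE\otimes\cI_{x/C},\omega_C)=H^1(\cE\otimes\cI_{x/C})^*.\]
The sheaf $\cI_{x/C}$ is filtered by line bundles of degree $-1$ on smooth rational curves. So this group also vanishes by nefness, and the claim follows.

\emph{Step 3: the case $r\le3$.} Take $\dim W=4$. Identifying $\bigwedge^3W^*$ with $W$, the map $\overline\psi_W$ lands in $\cK_W$. By reflexivity it extends to $\cE\to\cK_W$. By $(\dagger)$ and \eqref{eq-sub}, its image $\cA$ satisfies $1\le c_1(\cA)\le\rk\cA-1$. If $\rk\cA=2$, the kernel has $c_1=1$ and rank at most $1$, contradicting $H^0(\cE(-1))=0$. So $\rk\cA=3$, and the map is an isomorphism.

Now $Z\ne\varnothing$ because $H^1(\cE(-2))=0$, and $Z$ is a line or a conic because $\cK_W$ is locally free. At each point of $Z$, the map $\cK_W\to W\otimes\cO(1)$ has rank $2$, while the Koszul differentials vanish. But $\overline\psi_W$ factors through the image of a Koszul differential, and $\cE'=\cE$ outside one point. This is a contradiction.

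\emph{Step 4: the case $r\ge4$.} Take $\dim W=5$. Since $H^1(\cC_W)=0$, the map $H^0(\cE)\otimes\cO\to\cE'\to\cL_W$ lifts to $\alpha\colon H^0(\cE)\otimes\cO\to\bigwedge^2W^*\otimes\cO$. Then $\alpha(\cM)\subset\cC_W$.

The sheaf $\cC_W$ is torsion-free of rank $4$, with $c_1=-3$ and dual $\cK_W$. Applying \eqref{eq-sub} to annihilators shows that a rank $i$ subsheaf of $\cC_W$ has $c_1\le-\min\{i,3\}$. As $c_1(\cM)=-2$ and $\rk\cM\ge3$, the map $\alpha|_\cM$ is not injective. By $(\ddagger)$, $c_1(\alpha(\cM))\ge-1$. So $\alpha(\cM)$ is zero or has double dual $\cO(-1)$. By \eqref{eq-hom}, there is $0\ne\lambda\in W^*$ with
\[\alpha(\cM)\subset\partial(\lambda\otimes\cO(-1))\subset(\lambda\wedge W^*)\otimes\cO.\]
Put $W'=\Ker\lambda$. The induced map $H^0(\cE)\otimes\cO\to\bigwedge^2W'^*\otimes\cO$ kills $\cM$, so it factors through $\cG$. By Proposition~\ref{prop-codim}, $\Hom(\cG,\cO)=H^0(\cE^\vee)=0$, so this map is zero. Hence $\overline\psi_{W'}$ vanishes on $\cG$, and therefore on $\cE'$. This contradicts Step~2.
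\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
The list follows from Lemma~\ref{lem-H2} and Propositions~\ref{prop-T}--\ref{prop-gg}. In case (3), the Koszul complex shows that $\cE$ is globally generated with $h^0(\cE)=6$, so $h^1(\cE)=23-28+6=1$. In cases (1) and (2), $H^1(\cE)=0$ follows from the defining sequences and from $H^1(P(\cF))\simeq H^1(\cF(-2))^*$.
\end{proof}

\section{Resolutions and existence}\label{sec-res}

\subsection{Resolutions}
If $\cE$ has type $(r,s)$, then $P(\cE)$ has type $(s,r)$ by Serre duality. By \eqref{eq-type}, $r+s$ is even and at most $10$.

\begin{prop}\label{prop-res}
The bundles of types $(4,6)$, $(5,5)$, $(6,4)$ are $(\cR^\vee)^{\oplus2}$, $\cR^\vee\oplus\cQ$, $\cQ^{\oplus2}$. Bundles of types
\[(2,8),\ (2,6),\ (2,4),\ (2,2),\ (3,7),\ (3,5),\ (3,3),\ (4,4)\]
are as in \textup{(v)--(xii)}, respectively.
\end{prop}
\begin{proof}
Following Kuznetsov's construction for instantons \cite{Ku}, form the universal extension
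\[0\to\cE\to\cV(\cE)\to\cO(1)^{\oplus e}\to0.\]
Then $\cV(\cE)$ is reduced, globally generated and contained in $\Ku$, and so are its summands. A summand with $c_1=1$ is $\cR^\vee$ or $\cQ$ by Lemma~\ref{lem-one}. A summand with $c_1=2$ has type $(r',10-r')$ for some $r'$. For the first three types, $\cE=\cV(\cE)$ has $\chi(\cE,\cE)>1$, so it decomposes by Lemma~\ref{lem-Ku}.

\emph{Types $(2,8)$, $(2,2)$, $(3,7)$, $(3,3)$.} Put $\cV=\cV(\cE)$. By $(\dagger)$ and $H^0(\cR)=0$, the image of a non-zero map $\cE\to\cR^\vee$ has rank $2$ and $c_1=1$. Since $r\le3$, its kernel would be $\cO(1)$, which is impossible. So $\Hom(\cV,\cR^\vee)=0$. Moreover,
\[\Ext^2(\cV,\cR^\vee)^*=H^1(\cV\otimes\cR(-2))\simeq H^0(\cV\otimes\cQ(-2)),\qquad\Ext^3(\cV,\cR^\vee)^*=H^0(\cV\otimes\cR(-2)).\]
Both vanish, since $\cQ(-1)$ and $\cR(-1)$ embed in trivial bundles and $H^0(\cV(-1))=0$. Thus $\RHom(\cV,\cR^\vee)$ lies in degree $1$. The decomposition $\Ku=\langle\cR(1),\cQ^\vee(1)\rangle$ then gives
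\[0\to\cR(1)^{\oplus(6+e-2r)}\to\cQ^\vee(1)^{\oplus(4+e-r)}\to\cV\to0,\]
with exponents determined by the rank and $c_1$. This gives (v), (viii), (ix) and (xi).

For the remaining types put $\cV=\cV(P(\cE))$, so that
\[0\to\cO(-1)^{\oplus e}\to\cV^\vee\to\cO^{\oplus r+s}\to\cE\to0.\]
It remains to identify $\cV$. Note that $\cE$ has no rank $1$ subsheaf with $c_1\ge1$.

\emph{Types $(2,6)$, $(3,5)$, $(4,4)$.} Here $c_1(\cV)=3$, $\rk\cV=7,6,5$ and $\chi(\cV,\cV)=11,9,5$. So $\cV$ has a summand $\cR^\vee$ or $\cQ$. In rank $7$, either choice gives $\cV\simeq(\cR^\vee)^{\oplus2}\oplus\cQ$.

In the other two cases $\cE$ has $(s_2,s_3)=(11,6)$ or $(10,4)$. A non-zero map $\cR^\vee\to\cE$ would be injective, contradicting Lemma~\ref{lem-segre}(2). Hence $\Hom(\cV,\cQ)\subset\Hom(P(\cE),\cQ)=\Hom(\cR^\vee,\cE)=0$. Therefore $\cV$ is $(\cR^\vee)^{\oplus3}$ or $\cR^\vee\oplus\cQ^\vee(1)$.

\emph{Type $(2,4)$.} Here $(s_2,s_3)=(11,4)$. We first show $\Hom(\cQ,\cE)=0$, following \cite[Lemma~4.12]{FHI2}. A non-zero map has an image of rank $2$ and kernel $\cO$ or $\cO(-1)$. In the first case the double dual of the image has $c_1=1$ and $c_2\le3$, contradicting Lemma~\ref{lem-segre}(2). In the second case $H^0(\cQ)$ is a hyperplane in $H^0(\cE)$, so there is a surjection $\cQ\oplus\cO\to\cE$. Its kernel is a rank $2$ bundle with $c_3=1-6+11-4\ne0$, which is absurd.

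Hence $\Hom(\cV,\cR^\vee)=0$, and $\cV$ has no summand $\cR^\vee$ or $\cQ$. It has rank $6$, $c_1=4$ and $\chi(\cV,\cV)=4$. So it is a sum of two indecomposable bundles with $c_1=2$. Neither has rank $4$, so $\cV\simeq\cQ^\vee(1)^{\oplus2}$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{prop-ex}
Each of \textup{(i)--(xiii)} occurs.
\end{prop}
\begin{proof}
This is clear for (i)--(iv), (ix) and (xiii). By Theorem~\ref{thm-two} and Proposition~\ref{prop-res}, the row of a reduced nef bundle with $c_1=2$ is determined by its rank and Chern classes. So it suffices to construct such a bundle of rank $r$ with $c_2=d$ and $c_3=2r-4$, for
\[(r,d)=(2,7),\ (2,8),\ (2,9),\ (2,10),\ (3,9),\ (3,10),\ (4,10).\]
Write $d=d_1+d_2$ with $r<d_i\le5$.

Let $Y_1,Y_2$ be general hyperplane sections, meeting in a smooth elliptic quintic $\Gamma$. Write $Y_i$ as the blow-up of $\P^2$ at four points. Let $L_i$ be the class of conics through $6-d_i$ of these points. Changing the chosen points if necessary, we may assume $L_1|_\Gamma\not\sim L_2|_\Gamma$. A general member of $|L_i|$ is a smooth rational curve of degree $d_i$. Thus $L_i+K_{Y_i}$ is acyclic, and $H^0(L_i)\simeq H^0(L_i|_\Gamma)$. Moreover
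\begin{equation}\label{eq-lift}
H^1(Y_i,H-L_i)=0,
\end{equation}
since $H-L_i$ is the class of lines through at most three points in general position.

Consider triples $(D_0,D_1,D_2)$ of effective divisors on $\Gamma$ with $\deg D_0=r$ and $D_0+D_i\sim L_i|_\Gamma$. They form a fibre product of projective bundles over $\Pic^r\Gamma$. Choose a general triple. Each $D_j$ is then a general divisor of its degree, and the three are pairwise disjoint. (When $\deg D_1=\deg D_2=1$, this uses $L_1|_\Gamma\not\sim L_2|_\Gamma$.) There are smooth rational curves $C_i\in|L_i|$ with $C_i\cap\Gamma=D_0+D_i$.

The curve $C=C_1\cup C_2$ has degree $d$, and its two components meet in $r\ge2$ nodes. So $\omega_C$ is globally generated and $h^0(\omega_C)=r-1$. The universal extension
\[0\to\cO^{\oplus r-1}\to\cF\to\cI_C(2)\to0\]
is therefore a reduced vector bundle with the required Chern classes. To see that it is nef, it suffices to show that $\cI_C(2)$ is globally generated outside a finite set.

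The divisor $Y_1+Y_2$ contains $C$, so by symmetry we need only consider points of $Y_1$. By \eqref{eq-lift} for $i=2$, every section of $\cO_{Y_1}(2)$ vanishing on $C_1\cup D_2$ extends to a section on $Y_1\cup Y_2$ vanishing on $C$. It then lifts to $X$. By \eqref{eq-lift} for $i=1$, the members of $|2H-L_1|$ through $D_2$ cut out on $\Gamma$ the divisor $D_2$ plus a complete linear system of degree $10-d+r\ge2$. The latter has no base points. So a fixed curve of this system on $Y_1$ would meet $\Gamma$ in a non-zero subdivisor of $D_2$. This is impossible, because $D_2$ is general and $Y_1$ has only finitely many classes of curves of bounded degree. Hence these sections, together with the equation of $Y_1+Y_2$, generate $\cI_C(2)$ at all but finitely many points of $Y_1$.
\end{proof}

\section{Conclusions}\label{sec-end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=\rk\cE$, so that $-K_{\P(\cE)}=r\xi+(2-c_1)H$. The bundles in (A) and (B) are nef with $c_1\le2$, so this divisor is nef for them.

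Conversely, suppose that it is nef, and twist $\cE$ so that $0\le2-c_1<r$. Every summand of the restriction of $\cE$ to a line has degree greater than $-1$. So $\cE$ is nef on lines, and $c_1\in\{0,1,2\}$. If $c_1=0$, then $\cE$ is trivial by Lemma~\ref{lem-quot}. If $c_1=1$, then $\widetilde\cE$ is basic by Proposition~\ref{prop-one}. If $c_1=2$, then $\cE$ is nef, and $\widetilde\cE$ is a sum of basic bundles by Theorem~\ref{thm-two} and Proposition~\ref{prop-res}.

The first sequence in Lemma~\ref{lem-red} is classified by an element of $H^1(\widetilde\cE)^{\oplus m}$. If this element is zero, we obtain (A). Otherwise $\widetilde\cE$ is as in (xiii) and $h^1(\widetilde\cE)=1$, and a change of basis of $\cO^{\oplus m}$ gives (B). Here $n\le1$ because $c_2\ne0$. The value $n=1$ occurs because $c_3=0$, so that a general section of $\widetilde\cE$ vanishes nowhere. The remaining existence statements are Proposition~\ref{prop-ex}.
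\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-wF}]
If $c_1\le1$, then $-K_{\P(\cE)}$ is ample. If $c_1=2$, it is big exactly when $s_3(\cF)=c_3(P(\cF))$ is positive. Among sums of basic bundles with $c_1=2$, those with $c_3=0$ are (xiii) and those of rank at most $2$. The bundles (xiii) are fixed by $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sa}]
In case (A) the anticanonical system is base point free. In case (B), $-K_{\P(\cE)}=r\xi$, and there is a non-split sequence
\[0\to\cE_1\to\cE\xrightarrow{\varepsilon}\cO\to0\]
with $\cE_1$ globally generated. The base locus of $H^0(\cE_1)$ in $\P(\cE)$ is the section defined by $\varepsilon$, on which $\xi$ is trivial. So $\xi$ is semiample if and only if $1\in H^0(\cO)$ lifts to $H^0(\Sym^q\cE)$ for some $q>0$.

In characteristic $0$, we have $\Sym^q\cE\subset\cE^{\otimes q}$. Applying $\mathrm{id}\otimes\varepsilon^{\otimes(q-1)}$ to a lift would split the sequence, so no lift exists.

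In characteristic $p>0$ we use the idea of the equational lemma in \cite{HL}. Choose local lifts $t_\alpha$ of $1$ on an affine cover. Let $\eta_i\in H^1(\Sym^{p^i}\cE_1)$ be the class of the cocycle $(t_\alpha-t_\beta)^{p^i}$. Since $\cE_1$ is globally generated, $\bigoplus_{j\ge0}H^1(\Sym^j\cE_1)$ is a finitely generated module over $\Sym H^0(\cE_1)$. Hence there is a homogeneous relation $\eta_N=\sum_{i<N}h_i\eta_i$. The local sections
\[t_\alpha^{p^N}-\sum_{i<N}h_it_\alpha^{p^i}\]
therefore glue after correction by local sections of $\Sym^{p^N}\cE_1$. The result is a section of $\Sym^{p^N}\cE$ lifting $1$.
\end{proof}

\end{document}
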